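\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\forb}{forb}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\MI}{MI}
\newcommand{\ort}{\perp\!\!\!\perp}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
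\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\pl}{\preceq_{\mathbf{L}}}

\begin{document}

\title{Complete criteria for efficient adjustment in causal graphical models with hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-parametric estimation, by covariate adjustment, of the value of a point exposure dynamic policy in a causal graphical model with hidden variables. We give a necessary and sufficient graphical condition, testable in linear time, for one adjustment set to yield an asymptotic variance no larger than another under every law in the model. We then characterize all graphs that have a globally optimal observable adjustment set, which solves a problem posed by Smucler, Sapienza and Rotnitzky. A single set, computable in linear time, is optimal whenever some set is, and is undominated in every graph. We also describe all optimal sets and all undominated sets. Finally, we prove that deciding whether an optimal set exists is coNP-complete, so that no criterion for existence can be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$. The results rest on comparing two adjustment sets as vertex cuts in two different moral graphs, one for each set.
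\end{abstract}

\section{Introduction}

This paper is about how much a causal graph can say about the relative efficiency of covariate adjustment sets. The target is the mean of an outcome $Y$ under a policy that assigns a treatment $A$ on the basis of covariates $\bL$. Only a subset $\bN$ of the variables in the graph can be measured. An investigator planning a study would like to measure an adjustment set that is globally optimal, meaning that its non-parametric estimator has the smallest asymptotic variance among all observable adjustment sets, whatever the law of the data.

When no variable is hidden and the policy is static, such a set always exists. This was proved by \cite{henckel} for least squares estimators in linear models and by \cite{rs} for non-parametric estimators. Both papers give a sufficient condition for one adjustment set to be at least as efficient as another, and both show that hidden variables can destroy the existence of an optimum. \cite{ssr} extended the comparison criterion to dynamic policies. Their main theorem provides a globally optimal set when either nothing is hidden or every observable variable is an ancestor of $\{A,Y\}\cup\bL$. They observed that these hypotheses are not necessary, and they left open the characterization of the graphs that have a globally optimal set. For static policies the question was raised by \cite{rs}.

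The closest later work is that of \cite{runge}. He ranks adjustment sets by a difference of mutual informations, the adjustment information, and gives necessary and sufficient graphical conditions for one set to maximize it under all laws. His candidate set is built from collider paths into the outcome and the mediators, and one of his conditions asks whether such a path can be part of a valid adjustment set. We use both of these ideas. The link between adjustment information and asymptotic variance is established there only for least squares in linear models. As \citet[Section 10]{okubo} points out, the characterization does not by itself supply the separations needed to compare non-parametric variances.

We prove the following results, with no restriction on the graph or on the hidden variables.
\begin{enumerate}
\item We give a sound and complete graphical criterion for comparing the non-parametric variances of any two adjustment sets (Theorem \ref{theo:compare}). The criteria of \cite{henckel}, \cite{rs} and \cite{ssr} are only sufficient.
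\item We characterize the graphs that have a globally optimal adjustment set, and we list all optimal sets (Theorem \ref{theo:main}). It turns out that these are exactly the sets that are optimal for adjustment information (Proposition \ref{prop:info}).
\item For every graph we characterize the undominated adjustment sets, and we show how to improve any adjustment set to an undominated one in polynomial time (Theorem \ref{theo:undominated}).
\item We show that an optimal set can be found in linear time when there is one, but that deciding whether there is one is coNP-complete (Proposition \ref{prop:linear} and Theorem \ref{theo:hard}).
\end{enumerate}

Sections \ref{sec:back}, \ref{sec:adj} and \ref{sec:nonparam} collect what we need on graphs, adjustment sets and non-parametric estimation. Section \ref{sec:compare} contains the comparison criterion, Section \ref{sec:char} the results on optimal and undominated sets, and Section \ref{sec:algos} the computational results. Section \ref{sec:discussion} mentions some remaining questions. All proofs are in the Supplementary Material. Results of \cite{ssr} are numbered as in the arXiv preprint.

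\section{Background}\label{sec:back}

\subsection{Definitions and notation}

\noindent\textbf{Paths and walks}. The vertices of a path are distinct, while a walk may repeat vertices and edges. A path \emph{meets} a set if one of its vertices, endpoints included, lies in the set, and otherwise it \emph{avoids} the set. In an undirected graph, $\bS$ separates two vertices outside $\bS$ if every path between them meets $\bS$. In a directed acyclic graph (DAG) $\cG$ we write $\pa_\cG$ and $\an_\cG$ for parents and ancestors. Each vertex is its own ancestor and descendant. The subgraph induced by $\bT$ is $\cG_\bT$. The symbol $\subset$ allows equality.

\smallskip
\noindent\textbf{d-separation}. An occurrence of a vertex in the interior of a walk is a collider if both adjacent edges have an arrowhead at it. A walk is \emph{open} given $\bS$ if its colliders are in $\bS$ and all its other occurrences of vertices are outside $\bS$. For disjoint $\{X\}$, $\bR$ and $\bS$, the d-separation $X\ort_\cG\bR\mid\bS$ holds if and only if no walk from $X$ to a vertex of $\bR$ is open given $\bS$ \citep{shachter,koster}. Every vertex of an open walk is an ancestor of $\bS$ or of an endpoint. We will use the semi-graphoid property
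\begin{equation}\label{eq:graphoid}
X\ort_\cG\bR\cup\bR'\mid\bS\iff X\ort_\cG\bR\mid\bS\ \text{ and }\ X\ort_\cG\bR'\mid\bS\cup\bR .
\end{equation}

\noindent\textbf{Moral graph}. The moral graph $\cG^m$ joins two distinct vertices by an undirected edge if both belong to $\{K\}\cup\pa_\cG(K)$ for some vertex $K$. By Proposition 3.25 of \cite{lauritzen}, $X\ort_\cG\bR\mid\bS$ if and only if $\bS$ separates $X$ from $\bR$ in $(\cG_\bT)^m$, where $\bT=\an_\cG(\{X\}\cup\bR\cup\bS)$. In particular, separation in $(\cG_{\bT'})^m$ for some $\bT'\supset\bT$ implies d-separation.

\smallskip
\noindent\textbf{Latent projection}. Projecting a set $\bU$ out of a DAG gives the following mixed graph on the remaining vertices. It has an edge $V\to V'$ if the DAG has a directed path from $V$ to $V'$ with interior in $\bU$. It has an edge $V\leftrightarrow V'$ if some vertex of $\bU$ has directed paths to both $V$ and $V'$ with interiors in $\bU$. Ancestral relations among the remaining vertices are preserved. So is the existence of an open walk between two of them given a set of others \citep{verma,nested}.

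\subsection{Causal graphical models}

We work in the setting of \cite{ssr}. Let $\cG$ be a DAG with vertex set $\bV$, and let $\mathcal M(\cG)$ be the set of laws of $\bV$ that factorize according to $\cG$. The treatment $A$ takes values in a fixed finite set $\mathcal A$ with $\#\mathcal A\geq2$, and is an ancestor of the real valued outcome $Y\neq A$. The model is non-parametric, and the ranges of the other variables are not prescribed. The observable set $\bN\subset\bV$ contains $\{A,Y\}\cup\bL$, where $\bL$ is a possibly empty set of non-descendants of $A$. A policy is a conditional law $\pi(A\mid\bL)$. Its value $\chi_\pi(P)$ is the mean of $Y$ under the law obtained from $P$ by replacing the factor of $A$ with $\pi$.

\section{Adjustment sets}\label{sec:adj}

An $\bL-\bN$ dynamic adjustment set is a set $\bZ$, with $\bL\subset\bZ\subset\bN\setminus\{A,Y\}$, such that adjusting for $\bZ$ recovers the distribution of $Y$ under every policy, for every law in the model. We call these sets \emph{valid}, and we assume throughout that at least one exists.

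Let $\forb$ consist of $A$ and all descendants of vertices, other than $A$, that lie on a directed path from $A$ to $Y$. Let $\cD$ be the proper back-door graph, obtained from $\cG$ by deleting the first edge of each such path. Put
\[
\bW\equiv\bN\setminus\forb,\qquad \bU\equiv\bV\setminus(\bW\cup\{A,Y\}).
\]
Thus $\bW$ holds the variables that are eligible for adjustment, and $Y$ has no descendant in $\bW\cup\{A\}$. For $\bS\subset\bW$ define
\[
\bT(\bS)\equiv\an_\cD(\{A,Y\}\cup\bL\cup\bS),\qquad \overline\bS\equiv\bW\cap\bT(\bS),\qquad \cH(\bS)\equiv\left(\cD_{\bT(\bS)}\right)^m .
\]
The set $\bT(\bS)$ is unchanged if ancestors are taken in $\cG$, and $\cH(\overline\bS)=\cH(\bS)$. By the adjustment criterion \citep{shpitser,vdz}, Proposition 1 of \cite{ssr} and moralization, every valid set satisfies $\bL\subset\bZ\subset\bW$, and for a set in this range
\begin{equation}\label{eq:valid}
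\bZ\text{ is valid}\iff A\ort_\cD Y\mid\bZ\iff\bZ\text{ separates }A\text{ from }Y\text{ in }\cH(\bZ).
\end{equation}
We will also need the following result of \cite{vdz}.

\begin{lemma}\label{lemma:extend}
A set $\bS\subset\bW$ is contained in some valid set if and only if $\overline\bS$ is valid. In particular, $\overline\bL$ is valid.
\end{lemma}

\section{Non-parametric estimation of a policy value}\label{sec:nonparam}

For a valid $\bZ$, write $f(a\mid\bZ)=P(A=a\mid\bZ)$ and $b(a,\bZ)=E_P(Y\mid A=a,\bZ)$. The regular asymptotically linear non-parametric estimators of $\chi_\pi(P)$ that adjust for $\bZ$ all have asymptotic variance
\[
\sigma^2_{\pi,\bZ}(P)\equiv\var_P\left[\frac{\pi(A\mid\bL)}{f(A\mid\bZ)}\{Y-b(A,\bZ)\}+\sum_{a\in\mathcal A}\pi(a\mid\bL)\,b(a,\bZ)\right].
\]
We write $\sigma^2_{a,\bZ}(P)$ when $\pi$ is the static policy that sets $A$ to $a$. As usual, we consider only laws under which the propensities are positive and these variances are finite. We call a law \emph{positive} if its support is a product of finite sets, the factor for $A$ being $\mathcal A$. Positive laws satisfy both requirements.

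For valid sets, $\bZ_1\pl\bZ_2$ means that $\sigma^2_{\pi,\bZ_1}(P)\leq\sigma^2_{\pi,\bZ_2}(P)$ for all policies $\pi$ and all $P\in\mathcal M(\cG)$. A valid set $\bZ$ is \emph{globally optimal} if $\bZ\pl\bZ'$ for every valid $\bZ'$. It is \emph{undominated} if $\bZ'\pl\bZ$ implies $\bZ\pl\bZ'$.

Proposition 2 of \cite{ssr} states that, for valid sets,
\begin{equation}\label{eq:old}
A\ort_\cG\bZ_1\setminus\bZ_2\mid\bZ_2\quad\text{and}\quad Y\ort_\cG\bZ_2\setminus\bZ_1\mid\bZ_1\cup\{A\}\qquad\Longrightarrow\qquad\bZ_1\pl\bZ_2 .
\end{equation}
This is the only variance inequality that the proofs of our theorems take from the literature.

\section{Comparing dynamic adjustment sets}\label{sec:compare}

We first restate the two nested cases of \eqref{eq:old} in the graph $\cD$, where they are symmetric in $A$ and $Y$.

\begin{lemma}\label{lemma:moves}
Let $\bL\subset\bS\subset\bS'\subset\bW$, and suppose that one of $\bS,\bS'$ is valid.
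\begin{enumerate}
\item If $A\ort_\cD\bS'\setminus\bS\mid\bS$, then both sets are valid, $A\ort_\cG\bS'\setminus\bS\mid\bS$, and $\bS'\pl\bS$.
\item If $Y\ort_\cD\bS'\setminus\bS\mid\bS$, then both sets are valid, $Y\ort_\cG\bS'\setminus\bS\mid\bS\cup\{A\}$, and $\bS\pl\bS'$.
\end{enumerate}
\end{lemma}

When $\bS'\setminus\bS$ is a single vertex, we call the passage from $\bS$ to $\bS'$ in part 1), or from $\bS'$ to $\bS$ in part 2), an \emph{elementary move}. A move adds one precision variable or deletes one overadjustment variable.

\begin{definition}\label{def:order}
For valid sets $\bZ_1$ and $\bZ_2$, write $\bZ_1\unlhd\bZ_2$ if
\begin{itemize}
\item[(C1)] every path in $\cH(\bZ_2)$ from $Y$ to a vertex of $\bZ_2$ meets $\bZ_1$, and
\item[(C2)] every path in $\cH(\bZ_1)$ from $A$ to a vertex of $\bZ_1$ meets $\bZ_2$.
\end{itemize}
\end{definition}

For subsets of $\bT(\bL)$ the two graphs coincide, and $\unlhd$ is the ordering of vertex cuts used by \cite{ssr}. In general the two conditions have to be read in different graphs.

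\begin{theorem}\label{theo:compare}
Let $\bZ_1$ and $\bZ_2$ be valid, and fix $a\in\mathcal A$. The following are equivalent.
\begin{itemize}
\item[(a)] $\bZ_1\pl\bZ_2$.
\item[(b)] $\sigma^2_{a,\bZ_1}(P)\leq\sigma^2_{a,\bZ_2}(P)$ for every positive $P\in\mathcal M(\cG)$ under which $Y$ is binary.
\item[(c)] $\bZ_1\unlhd\bZ_2$.
\item[(d)] $\bZ_1$ can be reached from $\bZ_2$ by $\#(\bZ_1\bigtriangleup\bZ_2)$ elementary moves.
\end{itemize}
\end{theorem}

Thus $\pl$ is exactly the transitive closure of the criterion \eqref{eq:old}, and dynamic policies order the valid sets in the same way as a single static policy does. The next example shows that \eqref{eq:old} itself is not complete; compare Example D of \cite{runge}. In examples, a bidirected edge stands for a hidden common parent.

\begin{example}\label{ex:chain}
Let $\bL=\emptyset$, and let the graph consist of $A\to Y$ and $A\leftrightarrow B\leftrightarrow C\leftrightarrow Y$. The valid sets are $\emptyset$, $\{B\}$ and $\{C\}$. For $\bZ_1=\{C\}$ and $\bZ_2=\{B\}$, both separations in \eqref{eq:old} fail. However, $\cH(\{B\})$ has no path from $Y$ to $B$, and $\cH(\{C\})$ has no path from $A$ to $C$. Hence $\{C\}\pl\{B\}$. The moves are to delete $B$ and then to add $C$.
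\end{example}

\section{Graphical characterizations}\label{sec:char}

We use two operations on valid sets. The first selects the variables that shield the outcome, and the second adds all precision variables.

\begin{definition}
Let $\bZ$ be valid. Its \emph{boundary} $\bd(\bZ)$ consists of $\bL$ and the vertices of $\bW$ that are joined to $Y$ in $\cH(\bZ)$ by a path with interior in $\bU$. Its \emph{completion} is
\[
\bZ^+\equiv\bZ\cup\{V\in\bW\setminus\bZ: A\ort_\cD V\mid\bZ\}.
\]
\end{definition}

Put $\bO\equiv\bd(\overline\bL)$. This is the set $\bO(A,Y,\bL,\bN,\cG)$ of \cite{ssr}, namely the neighbors of $Y$ in their adjustment efficiency graph. Our candidate for the globally optimal set is its completion $\bO^+$.

Let $\tD$ be obtained by projecting $\bU$ out of $\cD$. The idea of projecting out forbidden vertices is due to \cite{witte}. A \emph{chain} is a path
\[
Y\leftrightarrow C_1\leftrightarrow\dots\leftrightarrow C_k
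\]
in $\tD$ with $k\geq1$ and $C_1,\dots,C_k\in\bW$. We say that it lies in $\bS$ if $\{C_1,\dots,C_k\}\subset\bS$. Let $\dis(\bS)$ be the set of endpoints $C_k$ of the chains that lie in $\bS$. Part 1) of the next lemma is the familiar description of a Markov blanket as a district together with its parents \citep{richardson}. The candidate set of \cite{runge} has this form as well.

\begin{lemma}\label{lemma:bd}
Let $\bZ$ and $\bZ'$ be valid.
\begin{enumerate}
\item $\bd(\bZ)$ is the union of $\bL$, $\dis(\overline\bZ)$, and the set of vertices of $\bW$ that are parents in $\tD$ of a vertex in $\dis(\overline\bZ)\cup\{Y\}$.
\item $\bd(\bZ)$ is valid and $\bd(\bZ)\pl\bZ$.
\item If $\bZ'\subset\bT(\bZ)$ then $\bd(\bZ')\subset\bd(\bZ)$. In particular $\bO\subset\bd(\bZ)$. Moreover, $\bd(\bd(\bZ))=\bd(\bZ)$.
\item If $\bZ\subset\bS\subset\bS'\subset\bZ^+$, then $\bS$ and $\bS'$ are valid and $\bS'\pl\bS$.
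\item If $\bZ'\pl\bd(\bZ)$, then $\bd(\bZ)\subset\bZ'\subset\bd(\bZ)^+$.
\end{enumerate}
\end{lemma}

In particular $\bO^+$ is valid and $\bO^+\pl\bO$ in every graph.

\begin{definition}
An \emph{obstruction} is a chain $Y\leftrightarrow C_1\leftrightarrow\dots\leftrightarrow C_k$ that lies in some valid set and has $C_k\notin\bO^+$.
\end{definition}

By Lemma \ref{lemma:extend}, the requirement that the chain lie in a valid set amounts to the single d-separation $A\ort_\cD Y\mid\overline{\{C_1,\dots,C_k\}}$.

\begin{theorem}\label{theo:main}
The following are equivalent.
\begin{itemize}
\item[(a)] A globally optimal $\bL-\bN$ dynamic adjustment set exists.
\item[(b)] $\bO^+$ is globally optimal.
\item[(c)] There is no obstruction.
\end{itemize}
When these hold, the globally optimal sets are exactly the sets $\bZ$ with $\bd(\bO^+)\subset\bZ\subset\bO^+$.
\end{theorem}

Part 1) of Theorem 2 of \cite{ssr} is a special case. If $\bN=\bV$, then no vertex of $\bU$ has a descendant in $\bW$, so there are no chains. If $\bN\subset\bT(\bL)$, then $\cH(\bZ)=\cH(\bL)$ for all valid $\bZ$. In both cases $\bd(\bZ)=\bO$ for every valid $\bZ$. By part 1) of Lemma \ref{lemma:bd} there is then no obstruction, and $\bO$ is the smallest optimal set.

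\begin{example}\label{ex:ssr}
The following two graphs are from \cite{ssr}. In $L\to A\to Y\leftrightarrow F$ with $\bL=\{L\}$, we have $\bO=\{L\}$ and $\bO^+=\{L,F\}$. There is no obstruction, and $\{L,F\}$ is the only optimal set. In the graph formed by $A\to Y$ and $A\leftarrow B\to C\leftrightarrow Y$, with $\bL=\emptyset$, we have $\bO=\bO^+=\emptyset$. The chain $Y\leftrightarrow C$ lies in the valid set $\{B,C\}$, so no optimal set exists.
\end{example}

\begin{example}
In Example \ref{ex:chain}, $\bO=\emptyset$ and $\bO^+=\{C\}$. The chain $Y\leftrightarrow C\leftrightarrow B$ ends outside $\bO^+$, but it lies in no valid set. Hence $\{C\}$ is optimal, although \eqref{eq:old} cannot compare it with $\{B\}$.
\end{example}

We now relate Theorem \ref{theo:main} to the work of \cite{runge}. Up to a term that does not depend on $\bZ$, the adjustment information of a valid set is $J_P(\bZ)\equiv\MI_P(Y;\bZ\mid A)-\MI_P(A;\bZ)$, where $\MI$ denotes mutual information.

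\begin{proposition}\label{prop:info}
Let $\bZ$ be valid and fix $a\in\mathcal A$. If $\bZ$ is globally optimal, then it maximizes $J_P$ over the valid sets for every $P\in\mathcal M(\cG)$ with finite support. Otherwise there are a valid set $\bZ'$ and a positive $P\in\mathcal M(\cG)$, under which all variables other than $A$ are binary, such that
\[
\sigma^2_{a,\bZ'}(P)<\sigma^2_{a,\bZ}(P)\qquad\text{and}\qquad J_P(\bZ')>J_P(\bZ).
\]
\end{proposition}

Hence the information-theoretic notion of optimality studied in Theorem 3 of \cite{runge}, taken over laws with finite support, agrees with optimality for the non-parametric variance. The proposition also shows that Theorem \ref{theo:main} remains true if all variables other than $A$, hidden or not, are known to be binary.

When there is an obstruction, the graph can still discard adjustment sets. The next theorem says exactly which ones survive. Call a valid set $\bS$ \emph{stable} if $\bd(\bS^+)=\bS$.

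\begin{theorem}\label{theo:undominated}
$\ $
\begin{enumerate}
\item For any valid $\bZ$, the sets $\bS_0=\bd(\bZ)$, $\bS_{t+1}=\bd(\bS_t^+)$ increase with $t$. After at most $\#\bW$ steps they reach a stable set $\bS$ with $\bS\pl\bZ$.
\item A valid set $\bZ$ is undominated if and only if $\bS\subset\bZ\subset\bS^+$ for some stable $\bS$. All sets in such an interval have the same variance, for every policy and every law. Distinct stable sets are incomparable under $\pl$.
\item $\bO^+$ is undominated in every graph.
\end{enumerate}
\end{theorem}

In the second graph of Example \ref{ex:ssr}, the stable sets are $\emptyset$ and $\{B,C\}$.

\section{Algorithms and computational complexity}\label{sec:algos}

Let $n=\#\bV$, and let $s$ be the total number of vertices and edges of $\cG$.

\begin{proposition}\label{prop:linear}
In time $\mathcal O(s)$ one can test whether a set is valid, decide whether $\bZ_1\pl\bZ_2$, and compute $\bd(\bZ)$ and $\bZ^+$. Consequently $\bO^+$ and $\bd(\bO^+)$ can be computed in time $\mathcal O(s)$, and any valid set can be improved to an undominated one in time $\mathcal O(ns)$.
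\end{proposition}

In view of this, it is natural to ask for a polynomial time test for the existence of an optimal set. The next theorem shows that there is none unless $\mathrm P=\mathrm{NP}$. The difficulty is governed by
\[
d\equiv\#\left\{\dis(\bO^+)\setminus\bT(\bL)\right\},
\]
which is zero under either hypothesis of \cite{ssr}. Recall that the exponential time hypothesis \citep{eth} implies that satisfiability of 3-CNF formulas in $p$ variables cannot be decided in time $2^{o(p)}$.

\begin{algorithm}[ht!]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\DontPrintSemicolon
\Input{$\cG,A,Y,\bL,\bN$ for which a valid set exists.}
\Output{The smallest globally optimal set, or \texttt{none} if there is no globally optimal set.}
compute $\bO^+$ and $\dis(\bO^+)$\;
\For{each $\bR\subset\dis(\bO^+)\setminus\bT(\bL)$ and each $V\in\bW\setminus\bO^+$}{
$\bZ=\overline{\bR\cup\{V\}}$\;
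\If{$\bZ$ is valid and $V\in\bd(\bZ)$}{\Return{\texttt{none}}}
}
\Return{$\bd(\bO^+)$}
\caption{Deciding whether a globally optimal set exists}\label{algo:exist}
\end{algorithm}

\begin{theorem}\label{theo:hard}
$\ $
\begin{enumerate}
\item Deciding whether a globally optimal set exists is coNP-complete. This remains so when $\bL=\emptyset$, the empty set is valid, $Y$ is the only proper descendant of $A$, and each hidden variable has no parents and two children.
\item Algorithm \ref{algo:exist} is correct and runs in time $\mathcal O(2^dns)$. Under the exponential time hypothesis, no algorithm decides existence in time $2^{o(d)}s^{\mathcal O(1)}$.
\end{enumerate}
\end{theorem}

By Proposition \ref{prop:info}, the same hardness applies to optimality for adjustment information.

\section{Discussion}\label{sec:discussion}

For the planning of a study, our results support a simple default. The set $\bO^+$ is found in linear time, is never less efficient than $\bO$, cannot be uniformly improved, and is globally optimal whenever any set is. Only the certification of its optimality is hard. When several stable sets exist, choosing among them requires knowledge of the law that the graph does not contain.

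The laws that prove the necessity of (C1) and (C2) have finite support, but a single covariate may have to carry several bits. We do not know whether Theorem \ref{theo:compare} stays true when small ranges are prescribed for the covariates, although Theorem \ref{theo:main} does stay true for binary variables. We have also treated only point exposures. A complete comparison criterion for the time dependent adjustment sets of \cite{rs} remains to be found.

\section{Supplementary Material}

\subsection{Proofs of results in Section \ref{sec:adj}}

\begin{proof}[Proof of Lemma \ref{lemma:extend}]
If $\overline\bS$ is valid, it is a valid set containing $\bS$. Conversely, let $\bZ\supset\bS$ be valid. Since $\cH(\bS)$ is a subgraph of $\cH(\bZ)$, every path from $A$ to $Y$ in $\cH(\bS)=\cH(\overline\bS)$ meets $\bZ\cap\bT(\bS)\subset\overline\bS$. Now apply \eqref{eq:valid}.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:compare}}

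\begin{proof}[Proof of Lemma \ref{lemma:moves}]
Let $\bR=\bS'\setminus\bS$ and $\{X,X'\}=\{A,Y\}$, where $X\ort_\cD\bR\mid\bS$. Then $X\ort_\cD X'\mid\bS$ is equivalent to $X\ort_\cD\bR\cup\{X'\}\mid\bS$, which by \eqref{eq:graphoid} is equivalent to $X\ort_\cD X'\mid\bS'$. So both sets are valid. By \eqref{eq:old}, it remains to prove the two separations in $\cG$.

1) Suppose that a walk in $\cG$ from $A$ to $\bR$ is open given $\bS$. We may assume that it visits $A$ only at the start. It is not a walk in $\cD$, so its first edge is the first edge of a directed path from $A$ to $Y$. The walk then follows directed edges until it reaches a collider or ends. The vertex at which this happens lies in $\forb\cap\bS'$, which is empty. This is a contradiction.

2) Suppose that a walk in $\cG$ from $Y$ to $\bR$ is open given $\bS\cup\{A\}$. It can visit $A$ only as a collider, so it uses no edge out of $A$ and is a walk in $\cD$. If it visits $A$, the segment up to the first visit contradicts the validity of $\bS$. If it does not, it contradicts $Y\ort_\cD\bR\mid\bS$.
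\end{proof}

In Theorem \ref{theo:compare}, (d) implies (a) by Lemma \ref{lemma:moves}, and (a) trivially implies (b). We prove the other two implications separately.

\begin{proof}[Proof of Theorem \ref{theo:compare}, (c) implies (d)]
We use induction on $\#(\bZ_1\bigtriangleup\bZ_2)$. Let $\bZ_1\unlhd\bZ_2$ with $\bZ_1\neq\bZ_2$. It suffices to reduce the symmetric difference in one of two ways: by a move from $\bZ_2$ to a set $\bZ_2'$ with $\bZ_1\unlhd\bZ_2'$, or by a move to $\bZ_1$ from a set $\bZ_1'$ with $\bZ_1'\unlhd\bZ_2$. The new set is valid by Lemma \ref{lemma:moves}. Exchanging $(A,\bZ_1)$ with $(Y,\bZ_2)$ preserves \eqref{eq:valid}, swaps (C1) with (C2), and swaps these two ways. Each argument below therefore has a mirror image.

The first way is available in the following situation:
\begin{equation}\label{eq:add}
\text{some }V'\in(\bZ_1\setminus\bZ_2)\cap\bT(\bZ_2)\text{ is separated from }A\text{ by }\bZ_2\text{ in }\cH(\bZ_2).
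\end{equation}
Indeed, then $A\ort_\cD V'\mid\bZ_2$, so passing to $\bZ_2'=\bZ_2\cup\{V'\}$ is a move. Condition (C1) persists because $\cH(\bZ_2')=\cH(\bZ_2)$ and $V'\in\bZ_1$. Condition (C2) persists because $\bZ_2'\supset\bZ_2$.

\emph{Case 1: there is a vertex $V\in\bZ_2\setminus\bT(\bZ_1)$.} Note that $V\notin\bZ_1$, and hence $V\notin\bL$. Suppose first that $\bZ_2'=\bZ_2\setminus\{V\}$ separates $Y$ from $V$ in $\cH(\bZ_2)$. Then deleting $V$ is a move. Condition (C1) persists because $\cH(\bZ_2')$ is a subgraph of $\cH(\bZ_2)$, and (C2) persists because $V$ is not a vertex of $\cH(\bZ_1)$.

Suppose instead that some path in $\cH(\bZ_2)$ from $Y$ to $V$ meets $\bZ_2$ only at $V$. By (C1) it contains a vertex $V'\in\bZ_1$, and $V'\neq V$. So $V'$ is joined to $Y$ by a path that avoids $\bZ_2$. Since $\bZ_2$ separates $A$ from $Y$, it separates $A$ from $V'$, and \eqref{eq:add} holds.

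\emph{Case 2: there is a vertex in $\bZ_1\setminus\bT(\bZ_2)$.} This is the mirror image of Case 1.

\emph{Case 3: neither of the above.} Then $\cH(\bZ_1)=\cH(\bZ_2)$. If $\bZ_1\setminus\bZ_2$ is not empty, (C2) shows that any of its vertices satisfies \eqref{eq:add}. Otherwise $\bZ_2\setminus\bZ_1$ is not empty, and the mirror argument applies.
\end{proof}

For the remaining implication we need two formulas. For a random element $R$ with finite support, let
\[
\Phi(R)\equiv E\left\{\frac1{P(A=a\mid R)}\right\}=\sum_r\frac{P(R=r)^2}{P(A=a,R=r)} .
\]
By Jensen's inequality, $\Phi(R)\leq\Phi(R')$ whenever $R$ is a function of $R'$. The identity $\sigma^2_{a,\bZ}=E\{\var(Y\mid A=a,\bZ)/f(a\mid\bZ)\}+\var\{b(a,\bZ)\}$ gives
\begin{align}
\sigma^2_{a,\bZ}&=\var(Y)+(\#\mathcal A-1)E\{\var(Y\mid\bZ)\}&&\text{if $A$ is uniform and independent of $\bV\setminus\{A\}$},\label{eq:varY}\\
\sigma^2_{a,\bZ}&=\Phi(\bZ)/4&&\text{if $Y$ is a fair bit independent of $\bV\setminus\{Y\}$}.\label{eq:varA}
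\end{align}
The construction below places parities at common children, as in classical proofs of the completeness of d-separation \citep{geiger}. A second device is needed when the relevant path leaves $A$ through a child, because $A$ may be binary and then cannot relay extra bits.

\begin{proof}[Proof of Theorem \ref{theo:compare}, (b) implies (c)]
Suppose that (c) fails. Put $(X,X',\bB,\bC)=(Y,A,\bZ_1,\bZ_2)$ if (C1) fails, and $(X,X',\bB,\bC)=(A,Y,\bZ_2,\bZ_1)$ otherwise. In either case $\cH(\bC)$ has a path
\[
X=V_0-V_1-\dots-V_m,\qquad m\geq1,
\]
that avoids $\bB$ and meets $\bC$ exactly at $V_m$. We will construct a positive law in which $Y$ is binary and $X'$ is uniform and independent of all other variables, and such that
\begin{equation}\label{eq:goal}
E\{\var(Y\mid\bC)\}<E\{\var(Y\mid\bB)\}\ \text{ if }X=Y,\qquad\qquad\Phi(\bC)>\Phi(\bB)\ \text{ if }X=A.
\end{equation}
By \eqref{eq:varY} and \eqref{eq:varA}, this gives $\sigma^2_{a,\bZ_1}>\sigma^2_{a,\bZ_2}$, so that (b) fails.

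\smallskip
\emph{Step 1: routes.} For $1\leq i\leq m$ choose $K_i\in\bT(\bC)$ with $\{V_{i-1},V_i\}\subset\{K_i\}\cup\pa_\cD(K_i)$. Since $\bL\subset\bC$, there is a directed path $\rho_i$ in $\cD$, possibly a single vertex, from $K_i$ to $\{A,Y\}\cup\bC$ that meets this set only at its last vertex. The set $\bC$ separates $X$ from $X'$ in $\cH(\bC)$. Hence no $V_i$ equals $X'$. For the same reason no $\rho_i$ ends at $X'$, since otherwise $V_0,\dots,V_{i-1}$ followed by $\rho_i$ would connect $X$ to $X'$ while avoiding $\bC$. Let $\cI$ be the set of $i$ for which $\rho_i$ ends at $X$. The other routes end in $\bC$. The routes may intersect each other, the path, and $\bB$.

\smallskip
\emph{Step 2: the variables.} Let $X'$ be uniform, on $\mathcal A$ or on $\{0,1\}$, and independent of everything else. The vertex $X$ carries a bit $\xi_0$. If $X=Y$ we set $Y=\xi_0$. If $X=A$ we set $A=a$ when $\xi_0=1$, and draw $A$ uniformly from $\mathcal A\setminus\{a\}$ when $\xi_0=0$. Every other vertex is the vector of the bits assigned to it below, and is constant if it is assigned none. Addition modulo $2$ is written $\oplus$.
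\begin{itemize}
\item For $1\leq i\leq m$, the vertex $V_i$ holds a \emph{key} $\xi_i$. Put $\kappa_i=\xi_{i-1}\oplus\xi_i$.
\item Each vertex of $\rho_i$ other than $X$ holds a noisy \emph{copy} of $\kappa_i$. The copy at $K_i$ is $\kappa_i$ plus an error bit. Each later copy is the preceding one plus a new error bit.
\end{itemize}
The keys $\xi_1,\dots,\xi_m$ and the error bits are mutually independent and non-degenerate. Write $e$ for the vector of errors and $|e|$ for its number of ones. Let $\widetilde\kappa_i$ be the last copy on $\rho_i$, with $\widetilde\kappa_i=\kappa_i$ if $K_i=X$. We record three facts.
\begin{itemize}
\item[(i)] $\xi_m$ and the $\widetilde\kappa_i$ with $i\notin\cI$ are functions of $\bC$.
\item[(ii)] The $\widetilde\kappa_i$ with $i\in\cI\setminus\{1\}$ are functions of $\pa_\cD(X)$.
\item[(iii)] Each copy of $\kappa_i$ is a function of $(\kappa_i,e)$, and the vertices of $\bB$ hold only copies.
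\end{itemize}
In each of the two cases below, $\xi_0$ is drawn from a non-degenerate distribution that depends only on $\pa_\cD(X)$. Every vertex is then a function of its parents and of independent noise, so the law is in $\mathcal M(\cG)$. List the bits in a topological order of their vertices, with keys before copies within a vertex. Each bit takes both values with positive probability given the earlier ones, so the law is positive. All asymptotic statements refer to a parameter $\varepsilon\to0$.

\smallskip
\emph{Step 3: the case $K_1=X$.} Here $V_1$ is a parent of $X$, $1\in\cI$, and there are no copies of $\kappa_1$. Let the keys be fair. Let each error, and one further independent bit $e_0$, equal $1$ with probability $\varepsilon$. Set
\[
\xi_0=\xi_1\oplus e_0\oplus\bigoplus_{i\in\cI\setminus\{1\}}\widetilde\kappa_i .
\]
The fair bit $\xi_1$ is independent of $(\kappa_2,\dots,\kappa_m,e,e_0)$. By (iii), $\xi_0$ is therefore fair and independent of $\bB$. On the other hand $\xi_1\oplus\xi_m=\kappa_2\oplus\dots\oplus\kappa_m$, so when $e=0$ and $e_0=0$ we have
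\[
\xi_0=\xi_m\oplus\bigoplus_{i\notin\cI}\widetilde\kappa_i .
\]
By (i), $\xi_0$ agrees with a function of $\bC$ with probability $1-\mathcal O(\varepsilon)$. If $X=Y$, then $E\{\var(Y\mid\bB)\}=1/4$ and $E\{\var(Y\mid\bC)\}=\mathcal O(\varepsilon)$. If $X=A$, then $\Phi(\bB)=2$, while $f(a\mid\bC)$ has mean $1/2$ and is not constant for small $\varepsilon$, so that $\Phi(\bC)>2$. This proves \eqref{eq:goal}.

\smallskip
\emph{Step 4: the case $K_1\neq X$.} Here $X\to K_1$, so $1\notin\cI$ by acyclicity. Thus $X$ has a descendant in $\bC\subset\bW$, which forces $X=A$. Put $M=2^m$ and $w_i=2^{m-i}$ for $1\leq i\leq m$, so that
\begin{equation}\label{eq:weights}
w_1+\dots+w_m=M-1,\qquad w_1+\dots+w_{j-1}+2w_j=M\quad(1\leq j\leq m).
\end{equation}
Let $P(\xi_i=1)=\varepsilon^{w_i}$ for $i\geq1$, and let each error equal $1$ with probability $\varepsilon^M$. Given the keys and the errors, let $\xi_0=1$ with probability $\varepsilon^h/2$, where
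\[
h=\max\{2w_i: i\in\cI,\ \widetilde\kappa_i=1\},\qquad\max\emptyset=0 .
\]
By (ii), $h$ depends only on the parents of $A$. It is also a function of $(\kappa_2,\dots,\kappa_m,e)$.

We first bound $\Phi(\bB)$ from above. By (iii), $\Phi(\bB)\leq\Phi(\kappa,e)$, where $\kappa=(\kappa_1,\dots,\kappa_m)$. Fix a value of $(\kappa,e)$. Exactly two values of $(\xi_0,\dots,\xi_m)$ are compatible with it: a vector $x$ with $x_0=0$, and its complement. Let $p_0$ and $p_1$ be their respective probabilities, jointly with the given $e$, and put $u=\sum_{i\geq1}w_ix_i$. Up to factors bounded away from zero and infinity,
\[
p_0\asymp\varepsilon^{u+M|e|},\qquad p_1\asymp\varepsilon^{M-1-u+h+M|e|},\qquad \frac{p_0^2}{p_1}\asymp\varepsilon^{3u+M|e|-h-(M-1)} .
\]
We claim that $h\leq3u+M|e|$. If $e\neq0$, this holds because $h\leq M$. If $e=0$ and $h=2w_i>0$, then $\kappa_i=1$. So $x_{i-1}=1$ or $x_i=1$, and $u\geq w_i$. This proves the claim. The contribution of the fixed value to $\Phi(\kappa,e)$ is $(p_0+p_1)^2/p_1=p_0^2/p_1+2p_0+p_1$. Summing over the finitely many values,
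\begin{equation}\label{eq:upper}
\Phi(\bB)=\mathcal O\left(\varepsilon^{-(M-1)}\right).
\end{equation}

We next bound $\Phi(\bC)$ from below. By (i), the event
\[
F=\{\xi_m=0,\ \widetilde\kappa_i=0\text{ for all }i\notin\cI\}
\]
is determined by $\bC$. It contains the event that $\xi_0$, the keys and the errors all vanish, whose probability tends to $1/2$. Now consider a value of $(\xi_0,\dots,\xi_m,e)$ in $F$ with $\xi_0=1$. If $e\neq0$, its probability is at most $\varepsilon^M$. If $e=0$, let $j$ be the first index with $\xi_j=0$, which exists because $\xi_m=0$. Then $\widetilde\kappa_j=\kappa_j=1$, so $j\in\cI$ and $h\geq2w_j$. Since $\xi_1=\dots=\xi_{j-1}=1$, \eqref{eq:weights} shows that the probability is again at most $\varepsilon^M$. Hence $P(F,A=a)=\mathcal O(\varepsilon^M)$, and for some constant $c>0$,
\[
\Phi(\bC)\geq\frac{P(F)^2}{P(F,A=a)}\geq c\,\varepsilon^{-M}.
\]
Together with \eqref{eq:upper}, this proves \eqref{eq:goal} for small $\varepsilon$.
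\end{proof}

\subsection{Proofs of results in Section \ref{sec:char}}

\begin{proof}[Proof of Lemma \ref{lemma:bd}]
1) Both sets contain $\bL$ and are contained in $\overline\bZ$. Let $V\in\overline\bZ\setminus\bL$ and $\bS=\{A\}\cup(\overline\bZ\setminus\{V\})$. The vertices of $\cH(\bZ)$ outside $\bU$ are $Y$, $V$ and those of $\bS$. By moralization, $V\in\bd(\bZ)$ if and only if $Y$ and $V$ are d-connected in $\cD$ given $\bS$. Equivalently, $\tD$ has a walk from $Y$ to $V$ that is open given $\bS$, and we may take this walk to visit $Y$ and $V$ only at its ends.

The interior vertices of such a walk lie in $\bT(\bZ)$, hence in $\bS$, so they are all colliders. None of them is $A$. Otherwise the segment up to the first visit to $A$ would be open given $\overline\bZ$, which is valid by Lemma \ref{lemma:extend}. Also, $Y$ has no child in $\tD$. The walks in question are therefore exactly those of the form
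\begin{equation}\label{eq:walks}
Y\leftrightarrow C_1\leftrightarrow\dots\leftrightarrow C_k\leftrightarrow V\qquad\text{or}\qquad Y\leftrightarrow C_1\leftrightarrow\dots\leftrightarrow C_k\leftarrow V,
\end{equation}
with $k\geq0$ and all $C_i\in\overline\bZ\setminus\{V\}$. One of these exists if and only if $V$ is in $\dis(\overline\bZ)$ or is a parent of a vertex in $\dis(\overline\bZ)\cup\{Y\}$.

2) Take a path in $\cH(\bZ)$ from $Y$ to $\{A\}\cup\bZ$, and consider its first vertex after $Y$ that is not in $\bU$. This vertex is not $A$, since $\bZ$ is valid, so it is in $\bd(\bZ)$. As $\cH(\bd(\bZ))$ is a subgraph of $\cH(\bZ)$, this shows that $\bd(\bZ)$ is valid. It also gives (C1) for the pair $(\bd(\bZ),\bZ)$. For (C2), suppose that a path in $\cH(\bd(\bZ))$ from $A$ to $V\in\bd(\bZ)$ avoids $\bZ$. Then $V\notin\bL$, so we can continue in $\cH(\bZ)$ from $V$ to $Y$ through $\bU$. This contradicts the validity of $\bZ$. Theorem \ref{theo:compare} now gives $\bd(\bZ)\pl\bZ$.

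3) If $\bZ'\subset\bT(\bZ)$, then $\cH(\bZ')$ is a subgraph of $\cH(\bZ)$, so $\bd(\bZ')\subset\bd(\bZ)$. This gives $\bO\subset\bd(\bZ)$ and $\bd(\bd(\bZ))\subset\bd(\bZ)$. By part 1), every chain that lies in $\overline\bZ$ lies in $\bd(\bZ)$. Hence $\dis(\overline\bZ)\subset\dis(\overline{\bd(\bZ)})$, and part 1) gives $\bd(\bZ)\subset\bd(\bd(\bZ))$.

4) We have $A\ort_\cD\bS'\setminus\bZ\mid\bZ$. By \eqref{eq:graphoid}, $A\ort_\cD\bS\setminus\bZ\mid\bZ$ and $A\ort_\cD\bS'\setminus\bS\mid\bS$. Apply Lemma \ref{lemma:moves} twice.

5) Let $\bS=\bd(\bZ)$. By Theorem \ref{theo:compare}, $\bZ'\unlhd\bS$. Since $\bS=\bd(\bS)$, each $V\in\bS\setminus\bL$ is joined to $Y$ in $\cH(\bS)$ by a path with interior in $\bU$. By (C1) this path meets $\bZ'$, which it can do only at $V$. So $\bS\subset\bZ'$. By (C2), $\bS$ separates $A$ from $\bZ'\setminus\bS$ in $\cH(\bZ')$. Hence $A\ort_\cD\bZ'\setminus\bS\mid\bS$, that is, $\bZ'\subset\bS^+$.
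\end{proof}

In the next three proofs, parts 1)--5) refer to Lemma \ref{lemma:bd}.

\begin{proof}[Proof of Theorem \ref{theo:main}]
If $\bZ^\ast$ is globally optimal, then $\bZ^\ast\pl\bd(\bZ)$ for every valid $\bZ$, and in particular $\bZ^\ast\pl\bO$. By part 5),
\begin{equation}\label{eq:sandwich}
\bd(\bZ)\subset\bZ^\ast\subset\bO^+\qquad\text{for every valid }\bZ .
\end{equation}
Conversely, suppose that a set $\bZ^\ast$ satisfies \eqref{eq:sandwich}. Since $\bO\subset\bd(\bZ)$, parts 4) and 2) show that $\bZ^\ast$ is valid and that $\bZ^\ast\pl\bd(\bZ)\pl\bZ$ for every valid $\bZ$. Thus \eqref{eq:sandwich} characterizes the globally optimal sets.

Assume (a). A chain that lies in a valid set $\bZ$ lies in $\bd(\bZ)$ by part 1), and hence in $\bO^+$ by \eqref{eq:sandwich}. So (c) holds.

Assume (c). To prove (b) it suffices to show that $\bd(\bZ)\subset\bO^+$ for every valid $\bZ$. We have $\bL\subset\bO$. Since $\overline\bZ$ is valid and there is no obstruction, $\dis(\overline\bZ)\subset\bO^+$. By part 1), it remains to consider $V\in\bW$ with
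\[
Y=C_0\leftrightarrow C_1\leftrightarrow\dots\leftrightarrow C_k\leftarrow V,\qquad k\geq0,\quad C_1,\dots,C_k\in\bO^+ .
\]
Suppose that $V\notin\bO^+$. Then $V\notin\bO$, and $\tD$ has a walk from $A$ to $V$ that is open given $\bO$. Let $j\geq0$ be the largest index with $C_j\notin\bO$, and extend the walk by $V\to C_k\leftrightarrow\dots\leftrightarrow C_j$. In the extension $V$ is a non-collider outside $\bO$, and $C_k,\dots,C_{j+1}$ are colliders in $\bO$. So $A$ and $C_j$ are d-connected given $\bO$. For $j=0$ this contradicts the validity of $\bO$, and for $j\geq1$ it contradicts $C_j\in\bO^+\setminus\bO$. This proves (b), which in turn implies (a).

Finally, assume that (a)--(c) hold. By \eqref{eq:sandwich}, every optimal set lies between $\bd(\bO^+)$ and $\bO^+$. Conversely, if $\bd(\bO^+)\subset\bZ\subset\bO^+$, then parts 3), 4) and 2) show that $\bZ$ is valid and $\bZ\pl\bd(\bO^+)\pl\bO^+$. So $\bZ$ is optimal.
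\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:info}]
By the separations in $\cG$ given by Lemma \ref{lemma:moves}, a move that adds a vertex leaves $\MI_P(A;\cdot)$ unchanged and does not decrease $\MI_P(Y;\cdot\mid A)$. A move that deletes a vertex leaves $\MI_P(Y;\cdot\mid A)$ unchanged and does not increase $\MI_P(A;\cdot)$. The first claim now follows from (d) of Theorem \ref{theo:compare}.

For the second claim we use the theorem of \cite{meek} that, for a DAG with binary variables, almost every choice of the conditional probabilities gives a law whose only conditional independences are the d-separations. In particular there is such a faithful law with full support. If $\bZ$ is not optimal, it violates \eqref{eq:sandwich}, and there are two cases.

Suppose first that there are a valid $\bZ'$ and a vertex $V\in\bd(\bZ')\setminus\bZ$. We may take $\bZ'=\overline{\bZ'}$, so that $V\in\bZ'\setminus\bL$. Expanding the edges of a walk \eqref{eq:walks} shows that $Y$ and $V$ are d-connected given $\bZ'\setminus\{V\}$ in the subgraph of $\cD$ induced by $\bT(\bZ')\setminus\{A\}$. Give this subgraph a faithful binary law with full support. Let $A$ be uniform and the remaining variables fair bits, all independent of each other and of the subgraph. Then $Y$ depends on $\bZ$ only through $\bZ\cap\bT(\bZ')$, which is a subset of $\bZ'\setminus\{V\}$. Since $Y$ is binary,
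\[
E\{\var(Y\mid\bZ')\}<E\{\var(Y\mid\bZ'\setminus\{V\})\}\leq E\{\var(Y\mid\bZ)\}.
\]
In the same way $J_P(\bZ')=\MI_P(Y;\bZ')>\MI_P(Y;\bZ)=J_P(\bZ)$. Now use \eqref{eq:varY}.

In the remaining case $\bO\subset\bZ$ and $\bZ\not\subset\bO^+$. Then $\cD$ has a walk from $A$ to $\bZ\setminus\bO$ that is open given $\bO$. It does not visit $Y$, because $\bO$ is valid. Give $\cD_{\bV\setminus\{Y\}}$ a faithful binary law with full support. Read the bit at $A$ as the indicator of $A=a$, the other values of $A$ being equally likely, and let $Y$ be an independent fair bit. Then $f(a\mid\bZ)$ and $f(a\mid\bO)$ differ with positive probability, so $\Phi(\bZ)>\Phi(\bO)$ and $\MI_P(A;\bZ)>\MI_P(A;\bO)$. By \eqref{eq:varA}, the claim holds with $\bZ'=\bO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:undominated}]
Each $\bS_t$ is a boundary, so part 3) gives $\bS_t=\bd(\bS_t)\subset\bd(\bS_t^+)=\bS_{t+1}$. An increasing sequence of subsets of $\bW$ repeats within $\#\bW$ steps, and $\bS_{t+1}=\bS_t$ says that $\bS_t$ is stable. By parts 2) and 4), $\bS_0\pl\bZ$ and $\bS_{t+1}\pl\bS_t^+\pl\bS_t$. This proves the first assertion.

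Let $\bS$ be stable. If $\bS\subset\bZ\subset\bS^+$, then parts 2) and 4) give
\[
\bS=\bd(\bS^+)\pl\bS^+\pl\bZ\pl\bS ,
\]
so all sets in this interval have the same variances. By part 5), every valid $\bZ'$ with $\bZ'\pl\bS$ lies in the interval. Hence all its members are undominated. Conversely, let $\bZ$ be undominated, and take a stable $\bS\pl\bZ$. Then $\bZ\pl\bS$, so $\bZ$ lies in the interval of $\bS$. If $\bS'\pl\bS$ and both sets are stable, then also $\bS\pl\bS'$, and part 5) gives $\bS\subset\bS'\subset\bS$. This proves the second assertion.

For the third, let $\bZ\pl\bO^+$. Then $\bZ\pl\bO$, so $\bO\subset\bZ\subset\bO^+$ by part 5), and $\bO^+\pl\bZ$ by part 4).
\end{proof}

\subsection{Proofs of results in Section \ref{sec:algos}}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
The graph $\cD$ and the sets $\bW$ and $\bT(\bZ)$ are found by graph searches in time $\mathcal O(s)$. We do not build $\cH(\bZ)$. Instead, for each $K\in\bT(\bZ)$ we introduce an auxiliary vertex adjacent to $K$ and to its parents in $\cD$. The resulting bipartite graph has size $\mathcal O(s)$. Two vertices of $\bT(\bZ)$ are connected in it by a path avoiding a given subset of $\bV$ if and only if the same holds in $\cH(\bZ)$. So each of \eqref{eq:valid}, (C1), (C2) and the computation of $\bd(\bZ)$ takes one search. All vertices d-connected to $A$ given $\bZ$ can be found in time $\mathcal O(s)$ \citep{shachter}, which gives $\bZ^+$. The remaining claims follow from Theorems \ref{theo:compare} and \ref{theo:undominated}.
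\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:hard}]
1) By Theorem \ref{theo:main}, an obstruction certifies that no optimal set exists. It can be verified in polynomial time by Lemma \ref{lemma:extend} and Proposition \ref{prop:linear}. So the problem is in coNP.

For hardness we reduce from unsatisfiability. A path through layers will encode a truth assignment, in the spirit of the reduction for paths with forbidden pairs \citep{gabow}. Take a formula in variables $x_1,\dots,x_p$ with clauses $\ell_{j1}\vee\ell_{j2}\vee\ell_{j3}$, $1\leq j\leq q$. Let $\bL=\emptyset$. The observable vertices are $A,Y,Q,R$, a vertex $[\ell]$ for each of the $2p$ literals $\ell$, and vertices $F_{j1},F_{j2},F_{j3}$ for each clause. Call $\{[x_i],[\neg x_i]\}$ layer $i$ for $1\leq i\leq p$, and call $\{Y\}$ and $\{R\}$ layers $0$ and $p+1$. The edges are:
\begin{itemize}
\item $A\to Y$ and $A\leftrightarrow Q\to R$;
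\item a bidirected edge from each vertex of layer $i$ to each vertex of layer $i+1$, for $0\leq i\leq p$;
\item $Q\leftrightarrow F_{j1}\leftrightarrow F_{j2}\leftrightarrow F_{j3}\leftrightarrow R$ for each $j$;
\item $F_{jt}\to[\neg\ell_{jt}]$ for each $j$ and $t$.
\end{itemize}
Replace each bidirected edge by its own hidden common parent. This gives a DAG $\cG$ of the form required in the statement, and $\tD$ is the graph just described without the edge $A\to Y$.

The empty set is valid and $\overline\bL=\emptyset$, so $\bO=\emptyset$. The only vertices of $\bW$ joined to $A$ by a walk without colliders are $Q$ and $R$. Hence $\bO^+=\bW\setminus\{Q,R\}$.

For a truth assignment $\tau$, let $\bS_\tau$ consist of $R$ and the $p$ vertices $[\ell]$ with $\ell$ true under $\tau$. These vertices form a chain that ends at $R$. Conversely, a chain that ends at $Q$ or $R$ passes through every layer, so it contains some $\bS_\tau$. By Lemma \ref{lemma:extend}, an obstruction exists if and only if, for some $\tau$, the set
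\[
\overline{\bS_\tau}=\bS_\tau\cup\{Q\}\cup\{F_{jt}:\ell_{jt}\text{ is false under }\tau\}
\]
is valid.

Consider a walk in $\tD$ from $A$ to $Y$ that visits these two vertices only at its ends. If it is open given $\overline{\bS_\tau}$, its interior vertices lie in $\bT(\bS_\tau)$, hence in $\overline{\bS_\tau}$, so they are all colliders. The edges of $\tD$ at $A$ and at $Y$ are bidirected. Thus $\overline{\bS_\tau}$ fails to be valid exactly when some bidirected path from $A$ to $Y$ has its interior in $\overline{\bS_\tau}$. Such a path must begin $A\leftrightarrow Q\leftrightarrow F_{j1}\leftrightarrow F_{j2}\leftrightarrow F_{j3}\leftrightarrow R$ for some $j$, and from $R$ it can always be completed through $\bS_\tau$. It therefore exists if and only if $\tau$ makes all three literals of some clause false.

We conclude that an obstruction exists if and only if the formula is satisfiable. By Theorem \ref{theo:main}, a globally optimal set exists if and only if the formula is unsatisfiable.

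2) If Algorithm \ref{algo:exist} returns \texttt{none}, then $\bd(\bZ)\not\subset\bO^+$ for a valid $\bZ$, so by \eqref{eq:sandwich} no optimal set exists. Conversely, suppose that no optimal set exists, and let $Y\leftrightarrow C_1\leftrightarrow\dots\leftrightarrow C_k$ be a shortest obstruction. Then $C_1,\dots,C_{k-1}\in\dis(\bO^+)$. For $\bR=\{C_1,\dots,C_{k-1}\}\setminus\bT(\bL)$ and $V=C_k$, the algorithm forms $\bZ=\overline{\{C_1,\dots,C_k\}}$. This set is valid by Lemma \ref{lemma:extend}, and $V\in\bd(\bZ)$ by Lemma \ref{lemma:bd}. So the algorithm returns \texttt{none}. When an optimal set exists, the output is the smallest one by Theorem \ref{theo:main}.

The bidirected neighbors of one vertex in $\tD$ are found in time $\mathcal O(s)$, by searching upwards and then downwards through $\bU$. So $\dis(\bO^+)$ is found in time $\mathcal O(ns)$. The loop has at most $2^dn$ iterations, each of cost $\mathcal O(s)$.

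Finally, in the graph of part 1), $\dis(\bO^+)$ consists of the $2p$ literal vertices, so $d=2p$. After repeated clauses are removed, $s$ is polynomial in $p$. An algorithm with running time $2^{o(d)}s^{\mathcal O(1)}$ would therefore decide satisfiability in time $2^{o(p)}$.
\end{proof}

\end{document}
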